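\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\sep}{\,\middle|\,}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}^s_{u,p,q}(\R)}
\newcommand{\M}{\mathcal{M}^u_p(\R)}
\newcommand{\Hc}[1]{\mathcal{H}^{#1}_\infty}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

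\title{On the Rigidity of Changes of Variables\\ in Triebel-Lizorkin-Morrey Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
We study homeomorphisms $\Phi$ of $\R$, $d\geq2$, for which $f\mapsto f\circ\Phi$ is an automorphism of the Triebel-Lizorkin-Morrey space $\E$. No differentiability of $\Phi$ is assumed. The behavior of dilations suggests that $\Phi$ has to be bi-Lipschitz unless $s=\frac du$. For $s>\sigma_{p,q}$ with $s\neq\frac du$ we prove that this is true exactly in three cases: if $s>\frac du$, if $p=u$ and $s\geq\frac1p$, and if $p<u\leq dp$. In all other cases the space is preserved by a volume preserving homeomorphism which is neither H\"older continuous nor of bounded variation. This happens already for the Sobolev spaces $H^s(\R)$ with $0<s<\frac12$. We also describe all homeomorphisms which preserve a Morrey space $\M$ with $p<u$, and we show that they are all bi-Lipschitz if and only if $u\leq dp$. The proofs combine randomized test functions with a slicing argument for Hausdorff contents and a Hardy inequality.

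\section{Introduction and Main Results}

The Triebel-Lizorkin-Morrey spaces
$$
 \E,\qquad 0<p\leq u<\infty,\quad 0<q\leq\infty,\quad s\in\mathbb R,
$$
arise from the Triebel-Lizorkin spaces $F^s_{p,q}(\R)=\mathcal E^s_{p,p,q}(\R)$ when $L_p(\R)$ is exchanged for a Morrey space $\M$. They go back to Tang and Xu~\cite{TX}; see also \cite{YSY,HT}. The scale contains the Bessel potential spaces $H^s_p=F^s_{p,2}$ with $p>1$ and the Slobodeckij spaces $W^s_p=F^s_{p,p}$ with $p\geq1$ and $0<s<1$. Whoever uses such spaces on manifolds, on curved domains or along a flow has to know which changes of variables leave them invariant. For sufficiently smooth diffeomorphisms, invariance is one of the basic theorems of the subject; see \cite[Ch.~4.3]{Tr92} and \cite[Ch.~6]{YSY}.

Here we turn the question around. For a homeomorphism $\Phi\colon\R\to\R$ let
$$
 C_\Phi\colon f\mapsto f\circ\Phi .
$$
We say that $\Phi$ \emph{preserves} a function space $X$ if $\Phi$ and $\Phi^{-1}$ map null sets to null sets and both $C_\Phi$ and $C_{\Phi^{-1}}$ are bounded on $X$. How regular does such a map have to be? The model case is the dilation $D_\lambda f=f(\lambda\,\cdot)$, for which Hovemann and Weimar~\cite{HW25} proved
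\begin{equation}\label{eq:dil}
 \norm{D_\lambda\sep\mathcal L\big(\E\big)}\sim\lambda^{s-\frac du},\qquad \lambda\geq1,\quad s>\sigma_p .
\end{equation}
If $s\neq\frac du$, the quasi-norm therefore detects every change of scale. This leads one to expect that only bi-Lipschitz maps can preserve $\E$.

Several known results support this expectation. For first order Sobolev spaces we refer to Vodop'yanov and Gol'dshtein~\cite{VG} and to Gol'dshtein and Romanov~\cite{GR}. Fractional smoothness was studied by Vodop'yanov~\cite{Vo}, Bourdaud and Sickel~\cite{BS} and Bourdaud~\cite{Bo}. For Morrey spaces with $p<u$, Hatano, Ikeda, Ishikawa and Sawano~\cite{HIIS} showed that every \emph{diffeomorphism} which preserves $\M$ is bi-Lipschitz. The line $s=\frac du$ is different. There the exponent in \eqref{eq:dil} vanishes and quasiconformal mappings take over; see \cite{Re,KYZ,KXZZ} and the recent papers \cite{LX,WZ}. We leave this line aside.

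Our main result determines exactly when the expectation is correct. The answer contains two thresholds which are not visible in \eqref{eq:dil}. The numbers $\sigma_p$ and $\sigma_{p,q}$ are recalled in \eqref{eq:sigma}; both vanish if $p,q\geq1$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $0<p\leq u<\infty$, $0<q\leq\infty$ and $s>\sigma_{p,q}$ with $s\neq\frac du$. Then all homeomorphisms of $\R$ which preserve $\E$ are bi-Lipschitz if and only if one of the conditions
$$
 \mathrm{(a)}\quad s>\frac du,\qquad\qquad
 \mathrm{(b)}\quad p=u\ \text{ and }\ s\geq\frac1p,\qquad\qquad
 \mathrm{(c)}\quad p<u\leq dp
$$
is satisfied. More precisely, the following holds.
\begin{enumerate}
\item Assume \textup{(a)}, \textup{(b)} or \textup{(c)}. If $\Phi$ preserves $\E$, then $\Phi$ and $\Phi^{-1}$ are Lipschitz, with constants that depend only on the parameters and on the quasi-norms of $C_\Phi$ and $C_{\Phi^{-1}}$. For this, $s>\sigma_p$ suffices. If $\sigma_{p,q}<s<1$, the homeomorphisms preserving $\E$ are exactly the bi-Lipschitz ones.
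\item There is a volume preserving homeomorphism $\Phi_*$, equal to the identity outside a ball, which does not belong to $BV_\loc(\R)$, is not H\"older continuous of any order, and preserves $\E$ whenever \textup{(a)}, \textup{(b)} and \textup{(c)} all fail.
\end{enumerate}
\end{theorem}

Thus the exceptional parameters are
\begin{equation}\label{eq:flex}
 p=u\ \text{ and }\ s<\frac1p,\qquad\text{or}\qquad u>dp\ \text{ and }\ s<\frac du .
\end{equation}
For small $s$ the dependence on $u$ is not monotone. Rigidity fails at $u=p$, holds for $p<u\leq dp$, and fails again for $u>dp$. The value $u=dp$ is known as a breaking point for other properties of these spaces; see Haroske and Triebel~\cite{HT}. Here it comes from the following statement, in which $\Hc\gamma$ denotes the $\gamma$-dimensional Hausdorff content.

\begin{theorem}\label{thm:morrey}
Let $d\geq2$, $0<p<u<\infty$ and $\gamma:=d(1-\frac pu)$.
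\begin{enumerate}
\item A homeomorphism $\Phi$ of $\R$ preserves $\M$ if and only if $\Hc\gamma(\Phi(A))\sim\Hc\gamma(A)$ for all $A\subseteq\R$.
\item If $u\leq dp$, that is, $\gamma\leq d-1$, these homeomorphisms are exactly the bi-Lipschitz ones.
\item If $u>dp$, then $\Phi_*$ preserves $\M$.
\end{enumerate}
\end{theorem}

So the differentiability assumption in \cite{HIIS} can be dropped if and only if $u\leq dp$. For $u=p$ we obtain the following consequences. The second one is a counterpart of \eqref{eq:dil} for incompressible maps.

\begin{corollary}\label{cor:main}
Let $d\geq2$.
\begin{enumerate}
\item Let $0<p<\infty$, $0<q\leq\infty$ and $\sigma_{p,q}<s<1$ with $s\neq\frac dp$. The group of homeomorphisms preserving $F^s_{p,q}(\R)$ equals the group of bi-Lipschitz maps if and only if $s\geq\frac1p$.
\item Let $1<p<\infty$ and $\frac1p\leq s\leq1$. For all volume preserving homeomorphisms $\Phi$ we have
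$$
 \norm{C_\Phi\sep\mathcal L\big(H^s_p(\R)\big)}\sim\Lip(\Phi)^s ,
$$
where both sides may be infinite. This fails for $0<s<\frac1p$.
\end{enumerate}
\end{corollary}

For the classical spaces with $sp>1$ our rigidity statement overlaps with \cite{VG,GR,Vo,BS,Bo}, and we claim no novelty for the cases treated there. To the best of our knowledge, the endpoint $sp=1$ for general $q$, the results for $p<u$ and $s<\frac du$, and the failure of rigidity throughout \eqref{eq:flex} are new. For $s\geq1$ we only assert that the bi-Lipschitz property is necessary.

The paper has the following structure. Section~\ref{sec:prelim} contains the definitions and the tools taken from the literature. Section~\ref{sec:main} is devoted to the proofs. We treat (a) in Section~\ref{sec:super}. In Section~\ref{sec:reduction} we show that for $s<\frac du$ boundedness on $\E$ implies boundedness on $\M$. Cases (c) and (b) follow in Sections~\ref{sec:content} and~\ref{sec:sp}. The map $\Phi_*$ is constructed in Section~\ref{sec:twist}, and Section~\ref{sec:together} assembles the results. Finally, Section~\ref{sec:perimeter} identifies the condition which replaces Lipschitz continuity for $W^s_p(\R)$ with $sp<1$.

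\medskip
\noindent\textbf{Notation.}
Throughout, $d\geq2$, $\Phi$ is a homeomorphism of $\R$ onto itself, and $\Psi:=\Phi^{-1}$. We write $\abs A$ for the Lebesgue measure of $A$ and $\chi_A$ for its characteristic function. Cubes have sides parallel to the axes and, unless they are dyadic, they are closed. The side length of $Q$ is $\ell(Q)$, and $aQ$ is the concentric cube with side length $a\ell(Q)$. By $\mathcal Q_k$ we denote the family of half-open dyadic cubes of side length $2^{-k}$. We put $\mathcal D(\R):=C_0^\infty(\R)$ and
\begin{equation}\label{eq:sigma}
 \sigma_p:=d\max\Big\{0,\frac1p-1\Big\},\qquad \sigma_{p,q}:=\max\{\sigma_p,\sigma_q\},\qquad \gamma:=d\Big(1-\frac pu\Big),
\end{equation}
where $\sigma_\infty:=0$. The symbol $\mathbb E$ stands for the expectation with respect to finitely many independent symmetric signs $\varepsilon_R=\pm1$. Constants in $\lesssim$ and $\sim$ depend only on the parameters and on fixed auxiliary functions; any further dependence is indicated by a subscript. For $q=\infty$, sums and integrals to the power $q$ are read as suprema.

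\section{Preliminaries}\label{sec:prelim}

\subsection{Lebesgue Measure and Hausdorff Content}

The first lemma passes from cubes to arbitrary sets.

\begin{lemma}\label{lem:measure}
If $\abs Q\leq\Lambda\abs{\Phi(Q)}$ for all cubes $Q$, then $\abs{\Psi(A)}\leq\Lambda\abs A$ for all measurable sets $A$. Consequently, $\int F\circ\Phi\d x\leq\Lambda\int F\d y$ for all measurable $F\geq0$.
\end{lemma}
\begin{proof}
If $A$ is open, exhaust $\Psi(A)$ up to a null set by disjoint closed cubes. Their images are disjoint subsets of $A$. The general case follows by outer regularity.
\end{proof}

For $0<\alpha\leq d$ the \emph{Hausdorff content} of $A\subseteq\R$ is
$$
 \Hc\alpha(A):=\inf\Big\{\sum_n\ell(P_n)^\alpha\,:\,A\subseteq\bigcup_nP_n,\ P_n\text{ cubes}\Big\}.
$$
It is countably subadditive, and $\Hc d$ is the outer Lebesgue measure. The embedding $\ell_\alpha\hookrightarrow\ell_\beta$ gives
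\begin{equation}\label{eq:contents}
 \Hc\beta(A)^{1/\beta}\leq\Hc\alpha(A)^{1/\alpha},\qquad 0<\alpha\leq\beta\leq d .
\end{equation}
By Frostman's lemma \cite[Thm.~8.8]{Ma}, every compact set $A$ carries a measure $\nu$ with
\begin{equation}\label{eq:frostman}
 \nu(A)\gtrsim\Hc\alpha(A)\qquad\text{and}\qquad\nu(P)\leq\ell(P)^\alpha\quad\text{for all cubes }P .
\end{equation}

\subsection{Morrey Spaces $\M$}

\begin{defi}
For $0<p\leq u<\infty$ the space $\M$ consists of all $h\in L_p^\loc(\R)$ with
$$
 \norm{h\sep\M}:=\sup_{Q\text{ cube}}\Big(\ell(Q)^{-\gamma}\int_Q\abs{h(x)}^p\d x\Big)^{1/p}<\infty .
$$
\end{defi}

Balls or dyadic cubes give equivalent quasi-norms. The quasi-norm is translation invariant, its power $\min\{1,p\}$ is subadditive, and
\begin{equation}\label{eq:morreybasic}
 \norm{h\sep\M}\leq\norm{h\sep L_u(\R)},\qquad \norm{D_\lambda h\sep\M}=\lambda^{-\frac du}\norm{h\sep\M}.
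\end{equation}
Let $M$ be the Hardy-Littlewood maximal operator and $M_vh:=(M\abs h^v)^{1/v}$. For $0<v<\min\{p,q\}$ we have, by \cite[Lem.~2.5]{TX},
\begin{equation}\label{eq:FS}
 \norm{\Big(\sum_k(M_vh_k)^q\Big)^{1/q}\sep\M}\lesssim\norm{\Big(\sum_k\abs{h_k}^q\Big)^{1/q}\sep\M}.
\end{equation}

\subsection{Triebel-Lizorkin-Morrey Spaces $\E$}

Fix $\varphi_0\in\mathcal D(\R)$ with $\chi_{B(0,1)}\leq\varphi_0\leq\chi_{B(0,2)}$, and let $\varphi_k:=\varphi_0(2^{-k}\cdot)-\varphi_0(2^{1-k}\cdot)$ for $k\in\N$. We write
$$
 \Delta_kf:=\mathcal F^{-1}[\varphi_k\mathcal Ff],\qquad S_kf:=\sum_{j=0}^k\Delta_jf,\qquad G_sf:=\sup_{k\in\N_0}2^{ks}\abs{\Delta_kf}.
$$
Then $S_kf=2^{kd}K(2^k\cdot)*f$ with a Schwartz function $K$ of integral one.

\begin{defi}
Let $0<p\leq u<\infty$, $0<q\leq\infty$ and $s\in\mathbb R$. The space $\E$ consists of all $f\in\mathcal S'(\R)$ with
$$
 \norm{f\sep\E}:=\norm{\Big(\sum_{k=0}^\infty2^{ksq}\abs{\Delta_kf}^q\Big)^{1/q}\sep\M}<\infty .
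$$
\end{defi}

Clearly $\norm{G_sf\sep\M}\leq\norm{f\sep\E}$. If $s>\sigma_p$, then $\E\hookrightarrow\M$ and $S_kf\to f$ in $\M$; see \cite[Sects.~2.3 and~4]{HW25}. Peetre's maximal inequality (\cite[Sect.~1.3.1]{Tr83}, \cite[Ch.~1]{Sa}) shows that for every $v>0$
\begin{equation}\label{eq:peetre}
 \sup_Q2^{ks}\abs{\Delta_kf}\lesssim\inf_QM_v(G_sf),\qquad Q\in\mathcal Q_k,\quad k\in\N_0 .
\end{equation}
Taking $v<p$ and averaging over $Q$, we get from \eqref{eq:FS} that
\begin{equation}\label{eq:nikolskij}
 \sup_{\R}\abs{\Delta_kf}\lesssim2^{k(\frac du-s)}\norm{f\sep\E}.
\end{equation}

To prove that a given map is admissible we use local oscillations.

\begin{prop}[{\cite[Thm.~2(i)]{HW24}}]\label{prop:osc}
Let $0<v\leq1$, $L\in\N$ and $\sigma_{p,q}<s<L$. Put
$$
 \osc f(x,t):=\inf_{\deg P<L}\Big(t^{-d}\int_{B(x,t)}\abs{f-P}^v\d y\Big)^{1/v},\qquad
 \mathcal Of(x):=\Big(\int_0^\infty\big[t^{-s}\osc f(x,t)\big]^q\frac{\d t}t\Big)^{1/q},
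$$
where $P$ denotes polynomials. Then $\E$ is the set of all $f\in L^\loc_{\max\{1,p\}}(\R)$ for which $\norm{f\sep\M}+\norm{\mathcal Of\sep\M}$ is finite, and this is an equivalent quasi-norm.
\end{prop}

All our test functions are sums of bumps of one size. Fix $\psi\in\mathcal D\big((-1,2)^d\big)$ with $0\leq\psi\leq1$ and $\psi=1$ on $[0,1]^d$. For $R=2^{-k}(m+[0,1)^d)\in\mathcal Q_k$ let $\psi_R:=\psi(2^k\cdot-m)$. Then $\chi_R\leq\psi_R\leq\chi_{3R}$.

\begin{lemma}\label{lem:bumps}
Let $s>\sigma_p$ and $k\in\N_0$. For all finite sums over $R\in\mathcal Q_k$ we have
$$
 \norm{\sum_Ra_R\psi_R\sep\E}\lesssim2^{ks}\norm{\sum_Ra_R\chi_R\sep\M}.
$$
\end{lemma}
\begin{proof}
Let $f:=\sum a_R\psi_R$ and $h:=\sum a_R\chi_R$. First let $k=0$, and choose $A>d/\min\{1,p\}$. From $\abs{\Delta_j\psi(x)}\lesssim2^{-j(s+1)}(1+\abs x)^{-A}$ we obtain
$$
 \Big(\sum_j2^{jsq}\abs{\Delta_jf(x)}^q\Big)^{1/q}\lesssim\sum_{n\in\mathbb Z^d}(1+\abs n)^{-A}\abs{h(x-n)} .
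$$
The claim follows from translation invariance and subadditivity. For general $k$ apply this to $D_{2^{-k}}f$ and use \eqref{eq:dil} and \eqref{eq:morreybasic}.
\end{proof}

Since $f\circ\Phi$ is a priori only continuous, we need lower bounds for $G_s$ that use nothing but its values.

\begin{lemma}\label{lem:lower}
Let $s>0$ and let $g$ be continuous with $\abs g\leq3^d$.
\begin{enumerate}
\item If $\abs{g(x)-g(y)}\geq1$, then $\abs{x-y}^{-s}\lesssim1+G_sg(x)+G_sg(y)$.
\item There is $c_0>0$ such that $\abs{g(x)}\geq1$ and $\norm{g\sep L_1(\R)}\leq V\leq c_0$ imply $G_sg(x)\gtrsim V^{-s/d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S_kg\to g$ pointwise, we have $\abs{g-S_kg}\lesssim2^{-ks}G_sg$ everywhere.

For (i) note that $\abs{S_kg(x)-S_kg(y)}\leq C2^k\abs{x-y}$. If $C\abs{x-y}>\frac12$, there is nothing to prove. Otherwise let $k\in\N_0$ be maximal with $C2^k\abs{x-y}\leq\frac12$. Then $\frac12\lesssim2^{-ks}(G_sg(x)+G_sg(y))$ and $2^{-k}\sim\abs{x-y}$.

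For (ii) use $\abs{S_kg}\leq C2^{kd}V$. Put $c_0:=(2C)^{-1}$ and let $k\in\N_0$ be maximal with $C2^{kd}V\leq\frac12$. Then $\frac12\lesssim2^{-ks}G_sg(x)$ and $2^{-kd}\sim V$.
\end{proof}

\section{Rigidity and Flexibility of Changes of Variables}\label{sec:main}

In Sections~\ref{sec:super}, \ref{sec:reduction} and~\ref{sec:sp} our only assumption on $\Phi$ is
\begin{equation}\label{eq:H}
 \norm{f\circ\Phi\sep\E}\leq N\norm{f\sep\E}\qquad\text{for all }f\in\mathcal D(\R).
\end{equation}
Given a cube $Q$, we let $\mathcal R_k(Q)$ be the family of all $R\in\mathcal Q_k$ which meet $\Phi(Q)$. Since $\Phi(Q)$ is compact and $\Psi$ is uniformly continuous near $\Phi(Q)$, we have
\begin{equation}\label{eq:fine}
 \sum_{R\in\mathcal R_k(Q)}\abs R\to\abs{\Phi(Q)}>0\qquad\text{and}\qquad\max_{R\in\mathcal R_k(Q)}\operatorname{diam}\Psi(3R)\to0\qquad(k\to\infty).
\end{equation}

\subsection{The Case $s>\frac du$}\label{sec:super}

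Here a single bump suffices, as in the classical situation; cf.~\cite{BS}.

\begin{prop}\label{prop:super}
Let $s>\max\{\sigma_p,\frac du\}$ and assume \eqref{eq:H}. Then $\Lip(\Phi)\lesssim_N1$.
\end{prop}
\begin{proof}
Let $x\neq y$, $\varrho:=\min\{1,\abs{\Phi(x)-\Phi(y)}\}$ and $s':=s-\frac du$. Choose a dyadic cube $R\ni\Phi(x)$ with $\ell(R)\sim\varrho$, $\ell(R)\leq1$ and $\Phi(y)\notin3R$. Then $g:=\psi_R\circ\Phi$ satisfies $g(x)-g(y)=1$. By \eqref{eq:nikolskij}, \eqref{eq:H} and Lemma~\ref{lem:bumps} we have $G_{s'}g\lesssim N\varrho^{-s'}$ everywhere. Lemma~\ref{lem:lower}(i), applied with $s'$, gives $\varrho\lesssim_N\abs{x-y}$. This is the Lipschitz estimate for all small $\abs{x-y}$, and hence for all $x$ and $y$.
\end{proof}

\subsection{Reduction to Morrey Spaces for $s<\frac du$}\label{sec:reduction}

We know nothing about the shape of the sets $\Psi(R)$, which may be heavily interlaced. Random signs allow us to treat the bumps one at a time nevertheless.

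\begin{prop}\label{prop:reduction}
Let $\sigma_p<s<\frac du$ and assume \eqref{eq:H}. Then $\abs{\Psi(A)}\lesssim_N\abs A$ for all measurable sets $A$, and
$$
 \norm{h\circ\Phi\sep\M}\lesssim_N\norm{h\sep\M},\qquad h\in\M .
$$
\end{prop}
\begin{proof}
\emph{Step 1 (Core estimate).} Fix a cube $Q$ and put $V_R:=\abs{\Psi(3R)}$ for $R\in\mathcal R_k(Q)$. By \eqref{eq:fine} we may take $k$ so large that $V_R\leq c_0$ and $\Psi(3R)\subseteq2Q$ for all these $R$. Below, all sums run over $\mathcal R_k(Q)$. Given numbers $b_R\geq0$, let
$$
 b:=\sum_Rb_R\chi_R,\qquad f:=\sum_R\varepsilon_Rb_RV_R^{s/d}\psi_R,\qquad g:=f\circ\Phi .
$$
Let $x\in Q\cap\Psi(R)$. Write $g=\varepsilon_Rw+g'$, where $w:=b_RV_R^{s/d}\,\psi_R\circ\Phi$ and $g'$ does not depend on $\varepsilon_R$. Lemma~\ref{lem:lower}(ii) for $\psi_R\circ\Phi$ gives $G_sw(x)\gtrsim b_R$. Moreover,
$$
 2\,G_sw(x)\leq G_s(g'+w)(x)+G_s(g'-w)(x).
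$$
So $G_sg(x)\gtrsim b_R$ with probability at least $\frac12$, and therefore $b(\Phi(x))^p\lesssim\mathbb E\,G_sg(x)^p$. We integrate over $Q$ and use \eqref{eq:H} and Lemma~\ref{lem:bumps} to obtain
\begin{equation}\label{eq:core}
 \Big(\ell(Q)^{-\gamma}\int_Q(b\circ\Phi)^p\d x\Big)^{1/p}\lesssim N\norm{\sum_Rb_R\Big(\frac{V_R}{\abs R}\Big)^{s/d}\chi_R\sep\M}.
\end{equation}

\emph{Step 2 (Lebesgue measure).} Choose $b_R:=1$. Then the left-hand side of \eqref{eq:core} equals $\abs Q^{1/u}$. Put $\theta:=\frac{su}d\in(0,1)$. By \eqref{eq:morreybasic} and H\"older's inequality,
$$
 \abs Q\lesssim N^u\sum_RV_R^\theta\abs R^{1-\theta}\leq N^u\Big(\sum_RV_R\Big)^\theta\Big(\sum_R\abs R\Big)^{1-\theta}.
$$
The sets $\Psi(3R)\subseteq2Q$ have bounded overlap, so $\sum_RV_R\lesssim\abs Q$. Letting $k\to\infty$ in \eqref{eq:fine} yields $\abs Q^{1-\theta}\lesssim N^u\abs{\Phi(Q)}^{1-\theta}$. Now Lemma~\ref{lem:measure} gives the first assertion.

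\emph{Step 3 (Morrey quasi-norm).} By Step 2 we have $V_R\lesssim_N\abs R$. Hence the right-hand side of \eqref{eq:core} is $\lesssim_N\norm{b\sep\M}$. Given $h\in\M$, choose
$$
 b_R:=\Big(\abs R^{-1}\int_R\abs h^p\d y\Big)^{1/p}.
$$
Testing on dyadic cubes shows $\norm{b\sep\M}\lesssim\norm{h\sep\M}$. As $k\to\infty$, we have $b\to\abs h$ a.e.\ in $\Phi(Q)$. By Step 2, $b\circ\Phi\to\abs h\circ\Phi$ a.e.\ in $Q$. Fatou's lemma completes the proof.
\end{proof}

\subsection{The Case $p<u\leq dp$}\label{sec:content}

We first translate the invariance of $\M$ into geometry.

\begin{prop}\label{prop:content}
Let $p<u$. Then $\Phi$ preserves $\M$ if and only if there is $\Lambda\geq1$ with
\begin{equation}\label{eq:content}
 \Lambda^{-1}\Hc\gamma(A)\leq\Hc\gamma(\Phi(A))\leq\Lambda\Hc\gamma(A),\qquad A\subseteq\R .
\end{equation}
The constant $\Lambda$ and the quasi-norms of $C_\Phi$ and $C_\Psi$ control each other.
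\end{prop}
\begin{proof}
\emph{Step 1 (Necessity).} Let $N$ bound both operator quasi-norms, and let $Q$ be a cube. By \eqref{eq:morreybasic},
$$
 \abs Q^{1/u}\leq\norm{\chi_Q\sep\M}\leq N\norm{\chi_{\Phi(Q)}\sep\M}\leq N\abs{\Phi(Q)}^{1/u}.
$$
The same holds for $\Psi$. So Lemma~\ref{lem:measure} applies to both maps.

Let $\nu$ be a measure on $\Phi(Q)$ as in \eqref{eq:frostman} with $\alpha=\gamma$. Let $h^p$ be the convolution of $\nu$ with a non-negative mollifier whose support is so small that $h$ vanishes outside $\Phi(2Q)$. Then $\norm{h\sep\M}\leq1$, and
$$
 \Hc\gamma(\Phi(Q))\lesssim\int_{\Phi(2Q)}h^p\d y\lesssim_N\int_{2Q}(h\circ\Phi)^p\d x\lesssim_N\ell(Q)^\gamma .
$$
Countable subadditivity gives the upper bound in \eqref{eq:content}. The lower bound follows by symmetry.

\emph{Step 2 (Sufficiency).} From \eqref{eq:content} and \eqref{eq:contents} we get $\abs{\Psi(P)}\leq\Lambda^{d/\gamma}\abs P$ for all cubes $P$, and then for all measurable sets by covering. Hence
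$$
 \int_Q\abs{h\circ\Phi}^p\d x\lesssim_\Lambda\int_{\Phi(Q)}\abs h^p\d y\leq\norm{h\sep\M}^p\,\Hc\gamma(\Phi(Q))\leq\Lambda\,\ell(Q)^\gamma\norm{h\sep\M}^p .
$$
The same argument applies to $\Psi$.
\end{proof}

Condition \eqref{eq:content} does not bound the diameter of $\Phi(Q)$ directly if $\gamma>1$, since long thin sets have small content. The point of the next proof is that a set which cuts a cube into two large parts cannot have small content if $\gamma\leq d-1$. We combine this with the slicing idea behind Eilenberg's coarea inequality.

\begin{prop}\label{prop:slicing}
Let $0<\gamma\leq d-1$. Then \eqref{eq:content} implies $\Lip(\Phi)\lesssim\Lambda^{2+1/\gamma}$.
\end{prop}
\begin{proof}
Let $\phi$ be the $i$-th coordinate of $\Phi$, and let $Q$ be a cube of side length $\ell$. In Steps 1 and~2 we assume that $a<b$ and that both sets
$$
 A_1:=\{x\in Q:\phi(x)\leq a\},\qquad A_2:=\{x\in Q:\phi(x)\geq b\}
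$$
have measure at least $2^{-d-1}\abs Q$.

\emph{Step 1 (Level sets are large).} Let $a<t<b$ and $Z_t:=\{x\in Q:\phi(x)=t\}$. Join $x\in A_1$ to $y\in A_2$ by the polygon in $Q$ which changes one coordinate after the other. Since $\phi$ is continuous, this polygon meets $Z_t$. If its $j$-th segment does so, then
$$
 (y_1,\dots,y_{j-1},x_{j+1},\dots,x_d)\in\pi_j(Z_t),
$$
where $\pi_j$ deletes the $j$-th coordinate. The $(d-1)$-dimensional measure of $\pi_j(Z_t)$ is at most $\Hc{d-1}(Z_t)$, and the other $d+1$ coordinates of $(x,y)$ range over intervals of length $\ell$. Thus
$$
 \abs{A_1}\abs{A_2}\leq d\,\ell^{d+1}\,\Hc{d-1}(Z_t).
$$
So $\Hc{d-1}(Z_t)\gtrsim\ell^{d-1}$. As $\gamma\leq d-1$, formula \eqref{eq:contents} gives $\Hc\gamma(Z_t)\gtrsim\ell^\gamma$, and \eqref{eq:content} yields
\begin{equation}\label{eq:level}
 \Hc\gamma(\Phi(Z_t))\gtrsim\Lambda^{-1}\ell^\gamma,\qquad a<t<b .
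\end{equation}

\emph{Step 2 (Slicing).} Cover $\Phi(Q)$ by cubes $P_n$ with $\sum_n\ell(P_n)^\gamma\leq2\Lambda\ell^\gamma$. Since $\gamma>0$, each of them satisfies $\ell(P_n)\leq(2\Lambda)^{1/\gamma}\ell$. The set $\Phi(Z_t)$ is covered by those $P_n$ which meet the hyperplane $\{y_i=t\}$. By \eqref{eq:level}, the sum of $\ell(P_n)^\gamma$ over these cubes is $\gtrsim\Lambda^{-1}\ell^\gamma$. Integration over $t\in(a,b)$ gives
$$
 (b-a)\,\Lambda^{-1}\ell^\gamma\lesssim\sum_n\ell(P_n)^{\gamma+1}\leq(2\Lambda)^{1+1/\gamma}\ell^{\gamma+1}.
$$
Hence $b-a\lesssim\Lambda^{2+1/\gamma}\ell$.

\emph{Step 3 (Medians).} Let $m(Q)$ be a median of $\phi$ on $Q$. This means that $\phi\leq m(Q)$ and $\phi\geq m(Q)$ each hold on at least half of $Q$. If $Q'\subseteq Q$ is a cube with $\ell(Q')=\ell/2$ and $m(Q')\neq m(Q)$, then Step 2 applies with $\{a,b\}=\{m(Q),m(Q')\}$. Therefore
$$
 \abs{m(Q)-m(Q')}\lesssim\Lambda^{2+1/\gamma}\ell .
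$$
Given $x\in Q$, we halve repeatedly towards $x$. The medians converge to $\phi(x)$, so $\abs{\phi(x)-m(Q)}\lesssim\Lambda^{2+1/\gamma}\ell$. Any two points $x\neq y$ lie in a cube with $\ell=\abs{x-y}$, and the claim follows.
\end{proof}

\subsection{The Case $sp\geq1$}\label{sec:sp}

For $p=u$ we have $\gamma=0$, and the previous argument gives no information. Instead we recover the derivative of $\Phi$ from rapidly oscillating test functions. They control the non-local functional studied by Nguyen~\cite{Ng} and by Bourgain and Nguyen~\cite{BN}. Steps 2 and~3 below are a local version of the averaging argument in \cite{Ng}.

Let $\omega\geq0$ be a mollifier supported in $B(0,1)$, and put $\Phi_\eta:=\Phi*\eta^{-d}\omega(\cdot/\eta)$.

\begin{prop}\label{prop:gradient}
Let $s>\sigma_p$ and $sp\geq1$, and assume \eqref{eq:H}. If $Q$ is the cube with center $x_0$ and side length $4\eta$, then
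$$
 \abs{D\Phi_\eta(x_0)}^s\lesssim N\Big(\frac{\abs{\Phi(Q)}}{\abs Q}\Big)^{1/u}.
$$
\end{prop}
\begin{proof}
Put $r:=sp$ and $A:=N^p\ell(Q)^\gamma\abs{\Phi(Q)}^{p/u}$.

\emph{Step 1 (A non-local estimate).} For $\tau>0$ let
$$
 J(\tau):=\iint_{\{(x,y)\in Q\times Q\,:\,\abs{\Phi(x)-\Phi(y)}>\tau\}}\frac{\d x\d y}{\abs{x-y}^{d+r}} .
$$
This is finite by uniform continuity, and it is non-increasing in $\tau$. We claim that
\begin{equation}\label{eq:J}
 \limsup_{\tau\to0}\tau^rJ(\tau)\lesssim A .
\end{equation}
By monotonicity it suffices to consider $\tau=2\sqrt d\,2^{-k}$ with large $k$. Let $f:=\sum_{R\in\mathcal R_k(Q)}\varepsilon_R\psi_R$ and $g:=f\circ\Phi$, so that $\abs g\leq3^d$. Lemma~\ref{lem:bumps}, \eqref{eq:morreybasic}, \eqref{eq:fine} and \eqref{eq:H} give
\begin{equation}\label{eq:Gg}
 \int_Q(G_sg)^p\d x\lesssim2^{kr}A .
\end{equation}
Let $x,y\in Q$ with $\abs{\Phi(x)-\Phi(y)}>\tau$, and let $R\in\mathcal R_k(Q)$ contain $\Phi(x)$. Then $\psi_R(\Phi(x))=1$ and $\psi_R(\Phi(y))=0$. So $\abs{g(x)-g(y)}\geq1$ with probability at least $\frac12$. In this event Lemma~\ref{lem:lower}(i) shows
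$$
 \abs{x-y}\geq c\,\big(1+\max\{G_sg(x),G_sg(y)\}\big)^{-1/s}.
$$
By symmetry in $x$ and $y$ we conclude
$$
 J(\tau)\leq4\,\mathbb E\int_Q\int_{\abs{y-x}\geq c(1+G_sg(x))^{-1/s}}\frac{\d y\d x}{\abs{x-y}^{d+r}}\lesssim\mathbb E\int_Q(1+G_sg)^p\d x .
$$
Together with \eqref{eq:Gg} this proves \eqref{eq:J}.

\emph{Step 2 (Averaging over $\tau$).} For $T>0$ and $w\geq0$ we have $w^r\leq T^r+r\int_T^\infty\tau^{r-1}\chi_{\{w>\tau\}}\d\tau$. Hence, for small $T$,
$$
 I(T):=\iint_{\{(x,y)\in Q\times Q\,:\,\abs{x-y}>T\}}\frac{\abs{\Phi(x)-\Phi(y)}^r}{\abs{x-y}^{d+r}}\d x\d y
 \leq C\abs Q+r\int_T^{\operatorname{diam}\Phi(Q)}\tau^rJ(\tau)\frac{\d\tau}\tau .
$$
By \eqref{eq:J} it follows that $\limsup_{T\to0}I(T)/\log\frac1T\lesssim A$.

\emph{Step 3 (Convexity).} Since $r\geq1$, Jensen's inequality yields for $\abs h<\eta$
$$
 \abs{\Phi_\eta(x_0+h)-\Phi_\eta(x_0)}^r\lesssim\eta^{-d}\int_{B(x_0,\eta)}\abs{\Phi(x+h)-\Phi(x)}^r\d x .
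$$
We multiply by $\abs h^{-d-r}$, integrate over $T<\abs h<\eta$ and divide by $\log\frac1T$. The right-hand side is then at most $\eta^{-d}I(T)/\log\frac1T$. As $T\to0$, the left-hand side tends to
$$
 \int_{\abs\xi=1}\abs{D\Phi_\eta(x_0)\xi}^r\d\xi\sim\abs{D\Phi_\eta(x_0)}^r .
$$
Thus $\abs{D\Phi_\eta(x_0)}^{sp}\lesssim\eta^{-d}A$. This is the assertion, because $\gamma-d=-\frac{dp}u$.
\end{proof}

\subsection{Irregular Changes of Variables}\label{sec:twist}

We now cut $\R$ along a very thin Cantor set of concentric spheres and rotate the resulting shells. Let $r_n:=4^{-n^2}$ and
$$
 E:=\Big\{1+\sum_{n=1}^\infty e_nr_n\,:\,e_n\in\{0,1\}\Big\}\subseteq[1,2],\qquad\delta(x):=\dist(\abs x,E).
$$
Fixing $e_1,\dots,e_n$ splits $E$ into $2^n$ pieces of generation $n$. They have diameter at most $2r_{n+1}$ and, for $n\geq1$, mutual distance at least $r_n/2$. In particular, $E$ is a perfect set of Hausdorff dimension zero.

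\begin{lemma}\label{lem:thin}
Let $0<\beta<1$. For all bounded intervals $I$ and all cubes $Q$ we have
$$
 \int_I\dist(t,E)^{-\beta}\d t\lesssim_\beta\abs I^{1-\beta}\qquad\text{and}\qquad\int_Q\delta^{-\beta}\d x\lesssim_\beta\ell(Q)^{d-\beta}.
$$
\end{lemma}
\begin{proof}
Let $\varrho=2^{-i}\abs I$ with $i\in\N_0$. Let $m$ and $m'$ be the numbers of $n\in\N$ with $r_n>\abs I$ and $r_n>\varrho$, respectively. The squares of $m+1,\dots,m'$ lie in an interval of length $i/2$, so $m'-m\leq1+\sqrt i$. The interval $3I$ meets a bounded number of pieces of generation $m$. Hence it meets at most $C2^{\sqrt i}$ pieces of generation $m'$, each of diameter at most $2\varrho$. This gives
$$
 \abs{\{t\in I:\dist(t,E)\leq2^{-i}\abs I\}}\lesssim2^{\sqrt i-i}\abs I ,
$$
and summation over $i$ proves the first estimate. The second one follows in polar coordinates, since every sphere meets $Q$ in a set of area $\lesssim\ell(Q)^{d-1}$.
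\end{proof}

Next we need a Hardy inequality. For $p=u$, inequalities of this type for thin sets are well known; see Ihnatsyeva and V\"ah\"akangas~\cite{IV} and the related multiplier theorem of Frazier and Jawerth~\cite[Sect.~13]{FJ}. We include a proof which covers Morrey spaces.

\begin{lemma}\label{lem:hardy}
Let $\sigma_p<s<\min\{\frac1p,\frac du\}$. Then $\norm{\delta^{-s}f\sep\M}\lesssim\norm{f\sep\E}$ for all $f\in\E$.
\end{lemma}
\begin{proof}
Let $\norm{f\sep\E}=1$ and $P\in\mathcal Q_n$ with $n\in\mathbb Z$. We have $\abs f\leq\sum_{j\geq0}\abs{\Delta_jf}$ a.e. At a point $x\in P$ we split this sum into $U_1+U_2+U_3$, according to
$$
 j<n,\qquad\qquad j\geq n\ \text{ and }\ 2^j\delta(x)\geq1,\qquad\qquad j\geq n\ \text{ and }\ 2^j\delta(x)<1 .
$$
It suffices to show $\int_P(\delta^{-s}U_i)^p\d x\lesssim2^{-n\gamma}$ for $i=1,2,3$.

\emph{Step 1 ($U_1$ and $U_2$).} Since $s<\frac du$, formula \eqref{eq:nikolskij} gives $U_1\lesssim2^{n(\frac du-s)}$. Since $sp<1$, Lemma~\ref{lem:thin} gives $\int_P\delta^{-sp}\d x\lesssim2^{-n(d-sp)}$. Together they prove the claim for $U_1$. For $U_2$ it follows from $\delta^{-s}U_2\lesssim G_sf$.

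\emph{Step 2 ($U_3$).} Choose $sp<\beta<1$ and $0<v<p$, and put $b_j:=2^{js}\abs{\Delta_jf}$. The sum of $(2^j\delta)^{\beta/p-s}$ over all $j$ with $2^j\delta<1$ is bounded. Therefore
$$
 (\delta^{-s}U_3)^p=\Big(\sum_j(2^j\delta)^{-s}b_j\Big)^p\lesssim\sum_j(2^j\delta)^{-\beta}b_j^p ,
$$
where the sums run over the indices which occur in $U_3$. Let $\mathcal B$ be the family of all dyadic cubes $Q\subseteq P$ with $\ell(Q)\leq1$ that contain a point with $\delta<\ell(Q)$. Lemma~\ref{lem:thin} and \eqref{eq:peetre} yield
$$
 \int_P(\delta^{-s}U_3)^p\d x\lesssim\sum_{Q\in\mathcal B}\abs Q\,\inf_Q\big(M_v(G_sf)\big)^p .
$$
By Lemma~\ref{lem:thin} and Chebyshev's inequality there is $c>0$ such that $F_Q:=\{x\in Q:\delta(x)\geq c\,\ell(Q)\}$ satisfies $\abs{F_Q}\geq\frac12\abs Q$. For $Q\in\mathcal B$ we have $\delta\sim\ell(Q)$ on $F_Q$, so these sets have bounded overlap. Hence the last sum is $\lesssim\int_P(M_v(G_sf))^p\d x$, which is $\lesssim2^{-n\gamma}$ by \eqref{eq:FS}.\end{proof}

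Let $O_\vartheta$ be the rotation by the angle $\vartheta$ in the $(x_1,x_2)$-plane. Let $c\colon[0,\infty)\to\mathbb R$ be any continuous function which is constant on each component of $[0,\infty)\setminus E$, and define
$$
 \Phi_c(x):=O_{c(\abs x)}\,x .
$$
This is a volume preserving homeomorphism with inverse $\Phi_{-c}$, and $\delta\circ\Phi_c=\delta$. On the ball $B(x,\delta(x))$ it coincides with a rotation.

\begin{prop}\label{prop:twist}
The operators $C_{\Phi_c}$ are bounded, uniformly in $c$,
\begin{enumerate}
\item on $\M$ if $p=u$ or $u>dp$;
\item on $\E$ if $s>\sigma_{p,q}$ and \eqref{eq:flex} holds.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1 (Morrey spaces).} The case $p=u$ is clear. Let $u>dp$, so that $\beta:=d-\gamma\in(0,1)$. Let $B$ be a ball of radius $\varrho$ and $I_0:=\{\abs x:x\in B\}$. For a component $I$ of $I_0\setminus E$ put $B_I:=\{x\in B:\abs x\in I\}$. This set lies within distance $\abs I$ of a spherical cap of diameter $\lesssim\varrho$. So it can be covered by $\lesssim(\varrho/\abs I)^{d-1}$ balls of radius $\abs I$. The same is true for its rotated copy $\Phi_c(B_I)$. Thus
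$$
 \int_B\abs{h\circ\Phi_c}^p\d x=\sum_I\int_{\Phi_c(B_I)}\abs h^p\d y\lesssim\norm{h\sep\M}^p\,\varrho^{d-1}\sum_I\abs I^{1-\beta}.
$$
All but at most two of the intervals $I$ have their endpoints in $E$, and for those $\abs I^{1-\beta}\leq\int_I\dist(t,E)^{-\beta}\d t$. By Lemma~\ref{lem:thin} the last sum is $\lesssim\varrho^{1-\beta}$. This proves (i).

\emph{Step 2 (Triebel-Lizorkin-Morrey spaces).} We apply Proposition~\ref{prop:osc} with $L>s$ and $v<\min\{1,p,q\}$. Let $f\in\E$ and $g:=f\circ\Phi_c$. Then $g\in L^\loc_{\max\{1,p\}}(\R)$, since $\Phi_c$ preserves volume. If $t\leq\delta(x)$, then
$$
 \osc g(x,t)=\osc f(\Phi_c(x),t).
$$
Now let $t>\delta(x)$, and choose $k\in\mathbb Z$ with $2^{-k-1}<t\leq2^{-k}$. Then $\delta<2^{1-k}$ on $B(x,t)$. Using the zero polynomial we get
$$
 t^{-s}\osc g(x,t)\lesssim M_vh_k(x),\qquad h_k:=2^{ks}\abs g\,\chi_{\{\delta<2^{1-k}\}} .
$$
Since $s>0$, we have $\big(\sum_kh_k^q\big)^{1/q}\lesssim\delta^{-s}\abs g=(\delta^{-s}\abs f)\circ\Phi_c$. So \eqref{eq:FS} and (i) yield
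$$
 \norm{g\sep\M}+\norm{\mathcal Og\sep\M}\lesssim\norm{f\sep\M}+\norm{\mathcal Of\sep\M}+\norm{\delta^{-s}f\sep\M}.
$$
Both alternatives in \eqref{eq:flex} imply $s<\min\{\frac1p,\frac du\}$. Hence Lemma~\ref{lem:hardy} and Proposition~\ref{prop:osc} bound the right-hand side by a multiple of $\norm{f\sep\E}$.
\end{proof}

It remains to choose $c$. Let $\kappa\colon[0,\infty)\to[0,1]$ be the Cantor function of $E$. It is continuous, non-decreasing, constant on the components of $[0,\infty)\setminus E$, and $\kappa(E)=[0,1]$. Let $\zeta\colon[0,1]\to[-1,1]$ be continuous and of unbounded variation, with $\zeta(0)=\zeta(1)=0$. We set
$$
 c_*:=\zeta\circ\kappa,\qquad\Phi_*:=\Phi_{c_*}.
$$

\begin{lemma}\label{lem:wild}
The map $\Phi_*$ is the identity outside $\{1\leq\abs x\leq2\}$. It does not belong to $BV_\loc(\R)$ and is not H\"older continuous of any order.
\end{lemma}
\begin{proof}
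The first claim is clear. The function $c_*$ has unbounded variation on $[1,2]$. It maps the zero-dimensional set $E$ onto a non-degenerate interval, so it is not H\"older continuous either. Let $\xi$ be a unit vector with $(\xi_1,\xi_2)\neq0$. Since $\abs{c_*}\leq1$, we have
$$
 \abs{c_*(t)-c_*(t')}\lesssim_\xi\abs{\frac{\Phi_*(t\xi)}t-\frac{\Phi_*(t'\xi)}{t'}},\qquad t,t'\in[1,2].
$$
So the restriction of $\Phi_*$ to the segment $[\xi,2\xi]$ is neither H\"older continuous nor of bounded variation. A continuous map in $BV_\loc(\R)$, however, has bounded variation on almost all of these segments.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:morrey} and Corollary~\ref{cor:main}}\label{sec:together}

\begin{proof}[Proof (of Theorem~\ref{thm:morrey})]
Part (i) is Proposition~\ref{prop:content}. Bi-Lipschitz maps obviously satisfy \eqref{eq:content}, so (ii) follows from Proposition~\ref{prop:slicing} applied to $\Phi$ and $\Psi$. Part (iii) follows from Proposition~\ref{prop:twist}(i) applied to $\pm c_*$.
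\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Let $s>\sigma_p$ and let $\Phi$ preserve $\E$. Then $\Phi$ and $\Psi$ satisfy \eqref{eq:H} for some $N$. By symmetry it suffices to show $\Lip(\Phi)\lesssim_N1$. If $s>\frac du$, this is Proposition~\ref{prop:super}. So let $s<\frac du$.

In case (c), Proposition~\ref{prop:reduction} shows that $\Phi$ preserves $\M$, and we conclude by Propositions~\ref{prop:content} and~\ref{prop:slicing}. In case (b), Proposition~\ref{prop:reduction} for $\Psi$ gives $\abs{\Phi(Q)}\lesssim_N\abs Q$ for all cubes. By Proposition~\ref{prop:gradient} we get $\abs{D\Phi_\eta}\lesssim_N1$ everywhere, and we let $\eta\to0$.

Conversely, let $\sigma_{p,q}<s<1$ and let $\Phi$ be bi-Lipschitz with constant $\lambda$. With $L=v=1$ we have $\osc(f\circ\Phi)(x,t)\lesssim_\lambda\osc f(\Phi(x),\lambda t)$, and so $\mathcal O(f\circ\Phi)\lesssim_\lambda(\mathcal Of)\circ\Phi$. Since $C_\Phi$ is bounded on $\M$, Proposition~\ref{prop:osc} shows that it is bounded on $\E$. The same holds for $\Psi$. This proves (i).

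If (a), (b) and (c) fail and $s\neq\frac du$, then \eqref{eq:flex} holds. So (ii) follows from Proposition~\ref{prop:twist}(ii) for $\pm c_*$ and Lemma~\ref{lem:wild}.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:main})]
Part (i) is the case $u=p$ of Theorem~\ref{thm:main}. In (ii), the lower bound for the operator norm follows from Proposition~\ref{prop:gradient}, since $\abs{\Phi(Q)}=\abs Q$. For the upper bound let $\Phi$ be Lipschitz. Volume preservation forces $\Lip(\Phi)\geq1$. The operator $C_\Phi$ is an isometry on $L_p(\R)$, and by the chain rule its norm on $H^1_p(\R)$ is $\lesssim\Lip(\Phi)$. Complex interpolation gives the claim. For $0<s<\frac1p$ the map $\Phi_*$ is a counterexample.
\end{proof}

\section{A Description by Fractional Perimeters for $sp<1$}\label{sec:perimeter}

For Morrey spaces, Theorem~\ref{thm:morrey}(i) describes the admissible maps even when they are not Lipschitz. We close with an analogue for the Slobodeckij spaces, normed by
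$$
 \norm{f\sep W^s_p(\R)}^p:=\int_{\R}\abs f^p\d x+\int_{\R}\int_{\R}\frac{\abs{f(x)-f(y)}^p}{\abs{x-y}^{d+sp}}\d x\d y .
$$
The description is exact for $p=1$. For $p>1$ it leaves only the endpoint open.

\begin{defi}
Let $0<r<1$. We say that $\Phi$ has property $(P_r)$ if there is $C>0$ such that $\norm{\chi_{\Psi(Q)}\sep W^r_1(\R)}\leq C\,\ell(Q)^{d-r}$ for all dyadic cubes $Q$ with $\ell(Q)\leq1$.
\end{defi}

In other words, the fractional perimeter of the preimage of a cube is controlled by that of the cube itself.

\begin{theorem}
Let $1\leq p<\infty$ and $0<s<\frac1p$.
\begin{enumerate}
\item If $C_\Phi$ is bounded on $W^s_p(\R)$, then $\Phi$ has property $(P_{sp})$.
\item If $\Phi$ has property $(P_r)$ with $sp<r<1$, or with $r=s$ in case $p=1$, then $C_\Phi$ is bounded on $W^s_p(\R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from $\norm{\chi_A\sep W^s_p(\R)}^p=\norm{\chi_A\sep W^{sp}_1(\R)}$ and $\norm{\chi_Q\sep W^{sp}_1(\R)}\sim\ell(Q)^{d-sp}$. In the proof of (ii), constants may depend on $r$ and on the constant in $(P_r)$.

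\emph{Step 1 (Preparations).} The embeddings of $W^r_1(\R)$ into $L_{d/(d-r)}(\R)$ and into $B^r_{1,\infty}(\R)$ give, for dyadic cubes with $\ell(Q)\leq1$,
\begin{equation}\label{eq:per}
 \abs{\Psi(Q)}\lesssim\abs Q,\qquad\norm{\chi_{\Psi(Q)}(\cdot+h)-\chi_{\Psi(Q)}\sep L_1(\R)}\lesssim\min\Big\{1,\frac{\abs h}{\ell(Q)}\Big\}^r\abs Q .
\end{equation}
In particular, $C_\Phi$ is bounded on $L_p(\R)$. Let $E_jf$ be obtained by averaging $f$ over the cubes in $\mathcal Q_j$. Put $f_0:=E_0f$ and $f_j:=E_jf-E_{j-1}f$ for $j\in\N$. Then $f=\sum_jf_j$ in $L_p(\R)$. By Jensen's inequality,
$$
 \norm{f-E_jf\sep L_p(\R)}^p\leq2^{jd}\iint_{\abs{x-y}\leq\sqrt d\,2^{-j}}\abs{f(x)-f(y)}^p\d x\d y .
$$
Hence the numbers $a_j:=2^{js}\norm{f_j\sep L_p(\R)}$ satisfy $\sum_ja_j^p\lesssim\norm{f\sep W^s_p(\R)}^p$.

\emph{Step 2 (Conclusion).} Write $f_j=\sum_{Q\in\mathcal Q_j}\lambda_Q\chi_Q$ and $g_j:=f_j\circ\Phi$. If $p=1$ and $r=s$, then $(P_r)$ gives $\norm{g_j\sep W^s_1(\R)}\lesssim a_j$, and we sum over $j$. Now let $r>sp$. The sets $\Psi(Q)$ with $Q\in\mathcal Q_j$ are disjoint, so
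$$
 \abs{g_j(x+h)-g_j(x)}^p\leq2^{p-1}\sum_{Q\in\mathcal Q_j}\abs{\lambda_Q}^p\abs{\chi_{\Psi(Q)}(x+h)-\chi_{\Psi(Q)}(x)} .
$$
For $g:=f\circ\Phi$ and $\abs h\sim2^{-k}$ with $k\in\mathbb Z$ it follows from \eqref{eq:per} that
$$
 2^{ks}\norm{g(\cdot+h)-g\sep L_p(\R)}\lesssim\sum_{j=0}^\infty\min\big\{2^{(k-j)s},\,2^{(j-k)(\frac rp-s)}\big\}\,a_j .
$$
The right-hand side is the convolution of $(a_j)_j$ with a summable sequence. Taking the $\ell_p$-norm in $k$ completes the proof.
\end{proof}

\end{document}
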